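# Apwenian sequences generated by substitutions of arbitrary length

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo, Han and Wu classified the apwenian fixed points of two-letter substitutions of constant length. They conjectured that substitutions of non-constant length have none. We prove this conjecture over both {0,1} and {−1,1}. We also prove that every uniformly recurrent morphic apwenian sequence is automatic, whatever the size of the underlying alphabet. Finally, we determine all $k$-automatic apwenian sequences when $k$ is not a power of 2.

## 1. Introduction

For $x=(x_n)_{n\ge0}$ let $H_n=\det(x_{i+j})_{0\le i,j<n}$. A 0–1 sequence is *apwenian* if $H_n$ is odd for all $n\ge1$. A ±1 sequence is *apwenian* if $H_n/2^{n-1}$ is odd for all $n\ge 1$. We treat both kinds together. Letters 0, 1 are added modulo 2.

Define operators $\partial$, $D$ and a sequence $(e_n)_{n\ge1}$ as follows.

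| | $(\partial x)_n$ | $(Dv)_n$ | $e_n$ |
|---|---|---|---|
| 0–1 case | $x_n$ | $v_{2n+1}+v_{2n+2}$ | $(-1)^{x_0+\dots+x_{n-2}}$ |
| ±1 case | $x_nx_{n+1}$ | $-v_{2n+1}$ | $x_{n-1}x_n$ |

The criteria of Guo, Han and Wu [GHW, Theorems 1.1 and 1.5] say that $x$ is apwenian if and only if
$$D\partial x=\partial x\qquad(\text{and }x_0=1\text{ in the 0–1 case}).\tag{1}$$
Equivalently,
$$e_{2n}=-e_n\qquad(n\ge1).\tag{2}$$
In particular, $e$, $x$ and $\partial x$ are then *aperiodic*, that is, not eventually periodic.

### Previous results

By [GHW, Theorems 1.2, 1.6 and 5.2], the apwenian fixed points of two-letter substitutions **of constant length** are:

1. the period-doubling sequence, fixed by $1\mapsto10$, $0\mapsto11$;
2. up to sign, the ±1 Thue–Morse sequence;
3. up to sign, the coefficient sequences of $\prod_{i\ge0}P(z^{p^i})$. Here $p\ge3$ is odd, $P=\sum_{j<p}v_jz^j$, $v_0=1$, $v_j=\pm1$, and $v_{2j+1}v_{2j+2}=-v_jv_{j+1}$ for $0\le j\le p-2$, with indices modulo $p$.

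The same authors excluded Sturmian sequences. They conjectured that no fixed point of a two-letter substitution of non-constant length is apwenian [GHW, Conjecture 7.2].

Allouche, Han and Niederreiter [AHN] identified the 0–1 apwenian sequences with the sequences of perfect linear complexity profile. Following Baum and Sweet, they characterized the 2-automatic ones. They restated the conjecture and asked about apwenian sequences that are automatic in other bases, or morphic. Guo and Han [GH] studied constant-length substitutions on larger integer alphabets and gave 3-automatic examples. To my knowledge the conjecture has remained open.

### New results

**Theorem A.** *Let $x$ be apwenian. Let $\sigma$ be a morphism of its two-letter alphabet, other than the identity, with $\sigma(x)=x$. Then $\sigma$ has constant length. Consequently $x$ belongs to the list above.*

For an integer $q\ge2$, call a sequence $w$ *$q$-self-similar* if there are $R\geq 1$ and a map $F$ such that
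$$w_n=F(w_{qn},w_{qn+1},\dots,w_{qn+R})\qquad(n\ge0).$$

**Theorem B.** *Every uniformly recurrent, $q$-self-similar morphic sequence is automatic. Every uniformly recurrent morphic apwenian sequence is automatic. More precisely, suppose an apwenian sequence is a coding of a fixed point of a primitive substitution, on any finite alphabet, with Perron eigenvalue $\lambda$. Then it is $k$-automatic for some integer $k$ that is a power of $\lambda$.*

**Theorem C.** *Let $k\ge2$ be an integer that is not a power of 2.*

*(a) A $k$-automatic apwenian sequence, of either kind, exists if and only if $k$ is odd and 2 has even order modulo every prime divisor of $k$.*

*(b) For odd $k$, a sequence $x$ is $k$-automatic and apwenian if and only if*
$$e_{k^jn}=f_j(n\bmod Q)\qquad(j\ge0,\ k\nmid n)$$
*for some odd multiple $Q$ of $k$ and some eventually periodic sequence of functions $f_j:\{r\in\mathbb Z/Q\mathbb Z: k\nmid r\}\to\{\pm1\}$ with $f_j(2r)=-f_j(r)$.*

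The existence half of C(a) already follows from [GHW, §5]. The necessity and part (b) are new. Theorems B and C, together with the 2-automatic case in [AHN], describe the form of every uniformly recurrent morphic apwenian sequence.

## 2. Tools

We write $x_{[i,j)}=x_i\cdots x_{j-1}$ and $x_{<n}=x_{[0,n)}$. We use standard facts from [AS]: Perron–Frobenius theory for primitive substitutions, the kernel characterization of automatic sequences, and closure under finite transductions. In particular, if one of $x$, $\partial x$, $e$ is $k$-automatic, so are the other two. We also use the following results.

**(F1)** A uniformly recurrent morphic sequence is a coding of a fixed point of a primitive substitution, and it has finitely many derived sequences [D2, Theorems 2 and 3]. (To form the *derived sequence* on a prefix $u$, cut the sequence before each occurrence of $u$ and number the distinct pieces in order of first appearance. The result is uniformly recurrent.) If the sequence is also aperiodic, there is a constant $K$ such that it has at most $Kn$ factors of length $n\geq1$, and distinct occurrences of such a factor are at least $n/K$ apart [DHS].

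**(F2)** If an aperiodic sequence is $k$-automatic and $k'$-automatic, then $k$ and $k'$ are multiplicatively dependent (Cobham; see [AS]). The same holds for the Perron eigenvalues of two primitive substitutions with a common aperiodic fixed point [D1].

**(F3)** The only overlap-free binary sequences generated by iterating a morphism are the two Thue–Morse sequences [S]. The only morphisms generating them are the powers of $a\mapsto ab$, $b\mapsto ba$ [P].

We use (F3) in this form: *if a primitive binary substitution $\sigma$ fixes $x$, and a non-erasing morphism maps $x$ to a Thue–Morse sequence, then $\sigma$ has constant length.* Indeed, $x$ is then overlap-free.

**(F4)** A morphism on two letters whose images do not commute is injective on finite words and on one-sided infinite words. This is a standard form of the defect theorem.

The first lemma is a form of the Gottschalk–Hedlund theorem.

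**Lemma 1.** *Let $z$ be uniformly recurrent, and suppose that the real sums $B(n)=\sum_{i<n}f(z_i)$ are bounded. For every $\varepsilon>0$ there is $L$ such that $z_{[n,n+L)}=z_{[n',n'+L)}$ implies $|B(n)-B(n')|<\varepsilon$. In particular, if $B$ takes finitely many values and $L$ is large, then $z_{[n,n+L)}$ determines $B(n)$ and $B(n+L)$.*

*Proof.* Choose $i,j$ with $B(i)-B(j)>\sup B-\inf B-\varepsilon$, and let $u$ be the factor between these positions. At every occurrence of $u$, the value of $B$ at the endpoint corresponding to $i$ lies in $(\sup B-\varepsilon,\sup B]$. Choose $L$ so that every factor of length $L$ contains $u$. ∎

A *ray* of a binary sequence $w$ is a left- or right-infinite word all of whose factors occur in $w$. A ray is *special* if adding either letter at its finite end gives a ray. An *extension* of a ray is an opposite ray that completes it to a two-sided word all of whose factors occur in $w$.

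**Lemma 2.** *An aperiodic, uniformly recurrent, morphic binary sequence has finitely many special rays. Each of its rays has finitely many extensions.*

*Proof.* Suppose there were more than $K$ special right rays. Then the number of factors of length $n$ would eventually increase by more than $K$ at each step, contrary to (F1). If a right ray $y$ had infinitely many extensions, then $uy$ would be special for infinitely many words $u$. These rays are distinct because no ray is periodic. Left rays are treated symmetrically. ∎

## 3. Proof of Theorem B

**Proposition 3.** *Let $y$ be a fixed point of a primitive substitution $\sigma$ with Perron eigenvalue $\lambda$, and let $\psi$ be a non-erasing morphism. Let $w_n=\Phi(\psi(y)_{[n,n+r)})$ for some map $\Phi$ and some $r\geq1$. Put $P_k(i)=|\psi\sigma^k(y_{<i})|$.*

*If $w$ is aperiodic and $q$-self-similar, then there are $k<l$ such that $\theta=\lambda^{l-k}$ is an integer, $P_l(i)-\theta P_k(i)$ is bounded, and $w$ is $\theta$-automatic.*

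The first step adapts Durand's pigeonhole argument on return words [D1].

*Proof.* The sequence $w$ is morphic and uniformly recurrent, so (F1) applies.

**Step 1: boundedness.** Let $m_k=\min_a|\psi\sigma^k(a)|$, and let $u_k$ be the prefix of $w$ of length $\lfloor m_k/(2q)\rfloor$. Let $0=O_k(0)<O_k(1)<\cdots$ be its occurrences. For real $t\ge0$, let $\nu_k(t)$ count the occurrences smaller than $t$.

For large $k$, the number
$$\nu_k(P_k(i+1))-\nu_k(P_k(i))$$
depends only on $k$ and $y_iy_{i+1}$. By self-similarity, whether $u_k$ occurs at $n$ is determined by the $q|u_k|+R+r\le m_k$ letters of $\psi(y)$ starting at $qn$. Hence
$$\nu_k(P_k(i+1)/q)-\nu_k(P_k(i)/q)$$
depends only on $k$, $y_iy_{i+1}$ and $P_k(i)\bmod q$. Since $\max_a|\psi\sigma^k(a)|=O(m_k)$, (F1) bounds both numbers independently of $k$.

We can therefore choose $k<l$ with the same two tables of numbers, the same residues $|\psi\sigma^k(a)|\equiv|\psi\sigma^l(a)|\pmod q$, and the same derived sequence $z$ of $w$ on $u_k$ and $u_l$. Summing the table entries gives
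$$\nu_k(P_k(i))=\nu_l(P_l(i)),\qquad \nu_k(P_k(i)/q)=\nu_l(P_l(i)/q).$$

Fix $k,l$ and put $H(t)=O_l(\nu_k(t))$. Since $O_l(\nu_l(t))=t+O(1)$, we obtain
$$H(P_k(i))=P_l(i)+O(1),\qquad H(P_k(i)/q)=P_l(i)/q+O(1).$$
The function $H$ is nondecreasing, $H(t+1)-H(t)$ is bounded, and $P_k$ has bounded gaps. Therefore
$$H(qt)=qH(t)+O(1).$$

The letter frequencies of $y$ form a Perron eigenvector, so $P_l(i)/P_k(i)\to\theta$. Thus $H(t)/t\to\theta$, and
$$H(t)-\theta t=\sum_{j\ge0}\left(\frac{H(q^jt)}{q^j}-\frac{H(q^{j+1}t)}{q^{j+1}}\right)=O(1).$$
It follows that both $P_l(i)-\theta P_k(i)$ and $B(j):=O_l(j)-\theta O_k(j)$ are bounded.

**Step 2: $\theta$ is an integer.** The increment $B(j+1)-B(j)$ depends only on $z_j$, so Lemma 1 applies to $B$.

Suppose $w_{[n,n+N)}=w_{[n',n'+N)}$ with $N$ large, and put $j=\nu_k(n)$, $j'=\nu_k(n')$. Then $O_k(j)-n=O_k(j')-n'$, so
$$\theta(n-n')\equiv B(j')-B(j)\pmod 1.$$
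Moreover, the tails of $z$ at $j$ and $j'$ have a common prefix whose length tends to infinity with $N$. Hence there is a nonincreasing function $\varepsilon(N)\to0$ such that
$$w_{[n,n+N)}=w_{[n',n'+N)}\ \Longrightarrow\ \|\theta(n-n')\|\le\varepsilon(N),\tag{3}$$
where $\|\cdot\|$ is the distance to $\mathbb Z$.

Choose $N_0$ with $\varepsilon(N_0)<1/(2q)$ and put $N_{j+1}=qN_j+R$, so that $N_m=O(q^m)$. Suppose the factors of length $N_m$ at $q^mn$ and $q^mn'$ agree. By self-similarity, the factors of length $N_j$ at $q^jn$ and $q^jn'$ agree for every $j\le m$. With $\alpha=\theta(n-n')$, (3) gives $\|q^j\alpha\|<1/(2q)$ for $j\le m$. Consequently
$$\|\alpha\|=q^{-m}\|q^m\alpha\|\le q^{-m}\varepsilon(N_m).$$

Thus $\{\theta n\bmod1:n\ge0\}$ is covered by at most $KN_m$ closed arcs of length $2q^{-m}\varepsilon(N_m)$. Their total length tends to 0, so this set is not dense. Hence $\theta$ is rational. It is an algebraic integer greater than 1, so it is an integer $\ge2$.

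**Step 3: automaticity.** Now $B$ takes finitely many values, so $B(j)$ is determined by a bounded window of $z$ around $j$. With $j=\nu_k(n)$, a bounded window of $w$ around $n$ determines any prescribed window of $z$ around $j$. It therefore determines the bounded quantity
$$O_l(j)-\theta n=B(j)+\theta(O_k(j)-n),$$
and also the letters of $w$ near $O_l(j)$.

Extend $w$ to negative indices by a blank symbol. We have shown that, for some $C$, the word $w_{[\theta n,\theta n+\theta)}$ is a function of $w_{n-C}\cdots w_{n+C}$. Put $W_n=w_{n-2C-2}\cdots w_{n+2C+2}$. For $0\le i<\theta$, the word $W_{\theta n+i}$ is a function of $W_n$ and $i$. So $(W_n)_{n\ge0}$ is fixed by a substitution of constant length $\theta$, and $w$ is a coding of it. ∎

Eventually periodic sequences are automatic, so (F1) and Proposition 3 give the first assertion of Theorem B. For an apwenian $x$, apply the proposition to $w=\partial x$, which is 2-self-similar by (1). This proves Theorem B.

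## 4. Theorem A: non-primitive morphisms

Suppose that $\sigma$ is neither primitive nor the identity, and fixes an apwenian $x$. Since $x$ is aperiodic, the two images of $\sigma$ do not commute. In particular $\sigma$ is non-erasing.

The word $\sigma(x_0)$ begins with $x_0$, so the matrix of $\sigma$ has a positive diagonal entry and must be reducible. We may name the letters $a,b$ so that $\sigma(b)=b^m$ with $m\ge1$.

Write $x=b^jx'$, where $x'$ begins with $a$. Then $mj=j$ and $\sigma(x')=x'$. If $\sigma(a)=a$, the first run of $b$ in $x'$ forces $m=1$, so $\sigma$ would be the identity. Hence $x'=\lim\sigma^k(a)$. By aperiodicity, $\sigma(a)$ contains $b$ and contains $p\ge2$ letters $a$.

### Case 1: $m=1$ and $\sigma(a)$ ends with $a$

Write $\sigma(a)=ab^{i_1}\cdots ab^{i_{p-1}}a$ and $x'=ab^{r_1}ab^{r_2}\cdots$. The sequence $r$ is fixed by the primitive substitution $s\mapsto i_1\cdots i_{p-1}s$ on $\{i_1,\dots,i_{p-1}\}$. We have $x'=\psi(r)$ with $\psi(s)=ab^s$.

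Let $\kappa$ be the mean of $i_1,\dots,i_{p-1}$, and put $S(n)=\sum_{t=1}^n(r_t-\kappa)$. Then
$$S(pn+t)=S(n)+S(t)\quad(0\le t<p),\qquad P_k(n)=p^kn(1+\kappa)+S(n).$$
The tail $\partial x'$ of $\partial x$ is 2-self-similar, so Proposition 3 shows that $(1-\theta)S(n)$ is bounded. Taking $n$ with all base-$p$ digits equal to $t$ gives $S(t)=0$ for every $t<p$. Thus all the $i_t$ are equal and $x'$ is periodic, a contradiction.

### Case 2: $m\ge2$, or $\sigma(a)$ ends with $b$

Now $x$ has arbitrarily long runs of $b$. For each $k$ it is a concatenation of words $\sigma^k(a)$ and letters $b$. Since $\sigma^k(a)$ contains $bb$ for large $k$, every long factor of $x$ contains $bb$.

In the ±1 case, (1) shows that long constant runs force long alternating factors. This is a contradiction.

In the 0–1 case, (1) shows that long constant runs force long runs of 0. Hence $b=0$, $a=1$ and $x=x'$. Let
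$$E_L=\{n\ge L:\ x_{[n-L,n)}=0^L,\ x_n=1\}.$$
These sets are nonempty. If $L\ge|\sigma^k(1)|$, every $n\in E_L$ is the start of a block $\sigma^k(1)$. So any given prefix of $x$ occurs at every position in $E_L$ once $L$ is large.

Every $E_L$ contains an even number. Indeed, take $n\in E_L$ and $n'\in E_{L'}$ with $L'$ sufficiently large. Then $n$, $n'$ and $n+n'$ all lie in $E_L$.

Let $2n\in E_{2L+1}$. By (1),
$$x_{n-1}=x_{2n-1}+x_{2n}=1,\qquad x_{n-1-i}=x_{2n-2i-1}+x_{2n-2i}=0\quad(1\le i\le L).$$
Thus $n-1\in E_L$, and a long prefix of $x$ occurs at $n-1$. A long prefix also occurs at $2n$, and hence, by (1), at $n$. A word occurring at two consecutive positions is constant. Letting $L\to\infty$ makes $x$ constant, a contradiction.

## 5. A lemma on marked morphisms

Let $x$ be an aperiodic binary sequence. Call a morphism $g$ between two-letter alphabets *marked* if its images are nonempty and end with different letters. The *cut set* of a factorization $x=g(z)$ is $\{|g(z_{<i})|:i\ge0\}$. Call it marked if $g$ is marked. Thus a marked cut set is one for which the block between consecutive cuts is determined by its last letter.

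**(M1)** Suppose $x=g(z)=g'(z')$, where $g$ is marked and the second cut set is contained in the first. Then $g'=g\chi$ and $\chi(z')=z$ for some morphism $\chi$. This holds because a word has at most one factorization into $g$-blocks.

**(M2)** If two marked cut sets have infinite intersection, that intersection is marked.

To prove (M2), read leftwards from a common cut. The first letter read determines a block in each factorization. While the two known portions have different lengths, the longer one determines the next letter, and hence the next block, of the shorter one. So the whole word back to the previous common cut is determined. This reading argument is familiar from the binary Post correspondence problem [EKR].

**Lemma 4.** *Suppose $x$ is fixed by primitive marked morphisms $\tau$ and $\rho$, and the matrix of $\tau$ is singular. Suppose that an additive function $\ell$ on words and a number $\Lambda>0$ satisfy, for all words $v$,*
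$$|\tau(v)|=\ell(\tau(v))=\Lambda\ell(v),\qquad |\rho(v)|=\ell(\rho(v))=2\Lambda\ell(v).$$
*Then a non-erasing morphism maps $x$ to a Thue–Morse sequence.*

*Proof.* The function $\ell$ is positive on letters, so the Perron eigenvalues are $\Lambda$ and $2\Lambda$. Since $\tau$ is singular, $\Lambda$ is its trace and is an integer. By (F2), $\Lambda=2^j$ with $j\ge1$.

Let $\Sigma$ be the additive semigroup generated by $j$ and $j+1$. It contains every integer $\ge j^2$. For $m\in\Sigma$, some product $\pi_m$ of copies of $\tau$ and $\rho$ satisfies $|\pi_m(v)|=2^m\ell(v)$. It is marked and fixes $x$. A morphism fixing $x$ is determined by the lengths of its images, so $\pi_j=\tau$ and $\pi_{m+m'}=\pi_m\pi_{m'}$. The cut sets $C_m$ of $x=\pi_m(x)$ therefore satisfy
$$C_{m+m'}\subset C_m\quad(m,m'\in\Sigma),\qquad C_{m+1}=2C_m\quad(m\ge j^2).$$

Fix $m=j^2$ and $M=2m+j$, and put
$$Z=C_m\cap C_{m+1}\cap\dots\cap C_{m+j-1}.$$
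Then $C_M\subset Z$. Also $2Z=C_{m+1}\cap\dots\cap C_{m+j}\subset Z$, because $C_{m+j}\subset C_m$. By (M2), $Z$ and $2Z$ are the cut sets of marked factorizations $x=g(z)=g'(z')$.

If $n=|\pi_m(x_{<i})|$ with $i\geq1$, then $x_{n-1}$ and $x_{2n-1}$ are the last letters of $\pi_m(x_{i-1})$ and $\pi_{m+1}(x_{i-1})$. So they are related by a fixed permutation of the alphabet. After renaming letters we may thus take $z'=z$. Now (M1) gives non-erasing morphisms $\varphi,\chi$ with
$$g'=g\varphi,\quad \varphi(z)=z,\quad |g\varphi(v)|=2|g(v)|,\qquad \pi_M=g\chi,\quad\chi(x)=z.$$

For $s=M+j-m$, the factorization $x=g\varphi^s(z)$ has cut set $2^sZ\subset C_{M+j}$. By (M1), $g\varphi^s=\pi_{M+j}\psi=g\chi\tau\psi$ for some $\psi$. Hence $\varphi^s=\chi\tau\psi$, and the matrix of $\varphi$ is singular. It also has eigenvalue 2, so its trace is 2.

Let $a=z_0$ and let $b$ be the other letter. The word $\varphi(a)$ begins with $a$ and satisfies $|g\varphi(a)|=2|g(a)|$. It is not $aa$, because $z$ is aperiodic. So $\varphi(a)=ab^i$ with $i\geq1$. The trace and determinant now force $i=1$ and $\varphi(b)\in\{ab,ba\}$. Aperiodicity gives $\varphi(b)=ba$, so $z=\chi(x)$ is a Thue–Morse sequence. ∎

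## 6. Theorem A: primitive morphisms

Suppose that $\sigma$ is primitive, has non-constant length, and fixes an apwenian $x$. Put $w=\partial x$, and write $\bar c$ for the letter other than $c$. We will construct a second morphism fixing $x$, with images half as long as those of a power of $\sigma$, and apply Lemma 4.

### Step 1. Bounded discrepancy

Let $\lambda>|\lambda'|$ be the eigenvalues of $\sigma$. Decompose the length function into additive functions,
$$|v|=\ell(v)+\delta(v),\qquad \ell\circ\sigma=\lambda\ell,\quad\delta\circ\sigma=\lambda'\delta.$$
Then $|\sigma^k(v)|=\lambda^k\ell(v)+\lambda'^k\delta(v)$. For $k\ge1$, the morphism $\sigma^k$ has constant length (necessarily $\lambda^k$) if and only if $\delta=0$. So $\delta\ne0$, and we may replace $\sigma$ by its powers. Note that $\delta$ annihilates the vector of letter frequencies.

Put $h(n)=\delta(x_{<n})$. Proposition 3, with $y=x$ and $\psi$ the identity, shows that $\lambda'^k(\lambda'^{\,l-k}-\theta)h(n)$ is bounded. So $h$ is bounded if $\lambda'\ne0$. If $\lambda'=0$, then $h$ vanishes on the cut set of $x=\sigma(x)$ and is again bounded.

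Replacing $\sigma$ by $\sigma^{l-k}$ makes both eigenvalues integers. Thus $\delta$ is rational and $h$ takes finitely many values. By Lemma 1, there is $L$ such that
$$x_{[n,n+L)}\text{ determines }h(n)\text{ and }h(n+L).\tag{4}$$

### Step 2. The fixed rays of $\sigma$

Let $X$ be the two-sided subshift generated by $x$. We write its points as $Y{\cdot}y$, with $y$ starting at index 0. By uniform recurrence, exactly one of the following holds.

- **(O)** Every factor of $x$ occurs at both even and odd positions.
- **(E)** For every sufficiently long factor, all occurrences have the same parity.

Let $X_0$ consist of the points of $X$ all of whose central windows occur in $x$ centred at an even position. Under (O), $X_0=X$. In both cases, $X_0$ contains every point of $X$ that agrees on a half-line with $x$ or with a point of $X_0$. By (1) and compactness,
$$D\partial X_0\subset\partial X.$$

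*The ray $x$ is special.* Take a point $\xi=Y{\cdot}x$ of $X$ and write $D\partial\xi=\partial\eta$ with $\eta\in X$. By (1), $\partial\eta$ agrees with $w$ at indices $\ge0$ and differs from $\partial\xi$ at index $-1$. So the right half of $\eta$ is $x$, or possibly $-x$ in the ±1 case. In the latter event the set of factors is closed under negation, and we replace $\eta$ by $-\eta$. Now $\xi$ and $\eta$ both have right half $x$, and $\xi_{-1}\ne\eta_{-1}$, as required.

By Lemma 2 and (F4), $\sigma$ permutes the extensions of $x$. Replace $\sigma$ by a power fixing all of them. Then $\sigma(c)$ ends with $c$ for both letters $c$.

Let $U_c$ and $V_c$ be the left-infinite and right-infinite limits of $\sigma^k(c)$. They are fixed by $\sigma$, and $U_c$ ends with $c$. Either $V_c=x$ for both letters, or $\sigma(c)$ and $V_c$ begin with $c$ for both letters. Every ray fixed by a power of $\sigma$ is one of the $U_c$ or $V_c$.

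By (F4), $\sigma$ permutes any finite set of rays that it maps into itself. Lemma 2 therefore gives the following.

- **(R1)** The extensions of $x$ are the two rays $U_c$. An extension of $U_b$ beginning with $c$ equals $V_c$.
- **(R2)** Every special right ray is fixed by $\sigma$. If the two rays $V_c$ differ, every special left ray is also fixed by $\sigma$.

### Step 3. The matrix of $\sigma$ is singular

By (4), $h$ vanishes at every occurrence of $x_{<L}$. Since $U_c{\cdot}x\in X$, a second use of (4) gives
$$h(n)=0\quad\text{whenever }x_{[n-L,n)}\text{ is a suffix of some }U_c.\tag{5}$$
So $h$ vanishes on the cut set of $x=\sigma^k(x)$ for large $k$. Hence $\lambda'^k\delta=0$, and $\lambda'=0$.

### Step 4. In the ±1 case, the set of factors is not closed under negation

Suppose it is closed under negation. Letter frequencies exist uniformly, so both equal $1/2$. Hence $\delta(v)$ is a nonzero multiple of the integer sum $s(v)$ of the letters of $v$.

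The ray $-x$ is special, so $\sigma$ fixes it by (R2). Thus $\tilde\sigma(c):=-\sigma(-c)$ fixes $x$. The word $\tilde\sigma(c)$ ends with $c$, and
$$|\sigma(v)|-|\tilde\sigma(v)|=\bigl(|\sigma(1)|-|\sigma(-1)|\bigr)s(v).$$

Cut $x$ at all zeros of $h$; there are infinitely many. Each piece $u$ satisfies $\sigma(u)=\tilde\sigma(u)$ and $s(u)=0$, while $s(v)\neq0$ for each nonempty proper suffix $v$ of $u$.

A word with these properties is determined by its last letter. Indeed, for such a suffix $v$, the words $\sigma(v)$ and $\tilde\sigma(v)$ are suffixes of $\sigma(u)$ of different lengths. The longer one shows the letter preceding the shorter one, and that letter is the one preceding $v$ in $u$.

These properties are preserved by negation. So $x$ is a concatenation of $u$ and $-u$, where $u$ is the first piece. Write $|u|=2m$.

For $2m\nmid n$, the value $e_n=x_{n-1}x_n$ now depends only on $n\bmod 2m$. By (2),
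$$e_{n+m}=-e_{2n+2m}=-e_{2n}=e_n\qquad(m\nmid n).\tag{6}$$
Therefore $x=\psi(z)$, where $\psi(\pm1)=\pm v$ and $v=x_{<m}$. We cannot have $u=vv$, since then $s(v)=0$. Thus $z_{2i+1}=-z_{2i}$.

Applying (2) at $n=mi$ gives $z_{2i-1}z_{2i}=-z_{i-1}z_i$. Hence $z_{2i-2}z_{2i}=z_{i-1}z_i$, and $z_{2i}=z_i$ by induction. So $z$ is a Thue–Morse sequence.

Since $e_{2m}\ne e_m$, (6) shows that $\pm x_{<2m+1}$ occur only at multiples of $m$. For large $k$, each word $\sigma^k(c)$ begins with one of these two words. So the cut set of $x=\sigma^k(x)$ lies in $m\mathbb Z$. By (M1), a non-erasing morphism maps $x$ to $z$. This contradicts (F3) and completes Step 4.

It follows that, in the ±1 case, the negative of a sufficiently long factor is never a factor. Hence $x_n$ is a function of a bounded block of $w$ starting at $n$. In both cases, therefore, (1) gives a local rule
$$x_n=F(x_{2n},\dots,x_{2n+R}).\tag{7}$$
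This rule defines a map $\Delta:X_0\to X$ with $\partial\Delta=D\partial$. By Step 2,
$$\Delta(U_b{\cdot}x)=U_{\bar b}{\cdot}x.\tag{8}$$

### Step 5. Alternative (O) is impossible

Assume (O). Consider the residues modulo $2^m$ at which every prefix of $x$ occurs. They are closed under addition and include an odd residue, so they include all residues. Thus every factor of $x$, and of $w$, occurs in every residue class modulo $2^m$.

Let $v,v'$ be the two sequences $\partial(U_b{\cdot}x)$. By (8), $D$ exchanges them. Define $J\subset\{1,2,\dots\}$ by
$$j\in J\iff\begin{cases}v_{-j}\ne v'_{-j}&(\pm1\text{ case}),\\[2pt] \sum_{n=-j}^{-1}(v_n+v'_n)=1&(\text{0–1 case}).\end{cases}$$
Then $1\in J$, and $j\in J$ if and only if $2j-1\in J$. So either $J$ is infinite or $J=\{1\}$.

*Suppose $J$ is infinite.* Since $X_0=X$, the map $D$ preserves $\partial X$. Apply $D^m$ to a suitable shift of $v$. For $j\in J$ with $j\le2^m$, this shows that $\partial X$ contains the sequence
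$$n\mapsto(-1)^mv_{2^mn-j}\quad(\pm1\text{ case}),\qquad n\mapsto\sum_{0\le i<2^m}v_{2^mn-j+i}\quad(\text{0–1 case}).$$
The corresponding sequence for $v'$ agrees with it for $n\ge1$ and differs at $n=0$. Its restriction to $n\ge1$ is therefore a special ray of $w$. By Lemma 2, for large $m$ two values $j<j'$ give the same ray.

In the ±1 case, this means $w_{2^mn-j}=w_{2^mn-j'}$ for all $n\ge1$. In the 0–1 case, it implies that the sum of $w$ over $[2^mn-j',2^mn-j)$ is independent of $n\ge1$. Every factor occurs in every residue class, so in both cases $w$ has period $j'-j$. This is a contradiction.

*Suppose $J=\{1\}$.* In the ±1 case this gives $U_1=-U_{-1}$, contrary to Step 4.

In the 0–1 case it gives $U_0=Yp$ and $U_1=Yp'$, where $(p,p')$ is $(00,11)$ or $(10,01)$. Both rays are fixed by $\sigma$. Hence $\sigma(p)=up$ and $\sigma(p')=u'p'$, with $Y=\sigma(Y)u=\sigma(Y)u'$. Since $Y$ is not periodic, $u=u'$.

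If $p=00$, then $\sigma$ has constant length, a contradiction. If $p=10$, count the pairs of positions carrying a 0 followed later by a 1. The counts in $\sigma(0)\sigma(1)$ and $\sigma(1)\sigma(0)$ differ by the determinant of the matrix of $\sigma$. The counts in $u01$ and $u10$ differ by 1. This contradicts Step 3.

Thus (E) holds.

### Step 6. The action of $\Delta$ on two-sided fixed points

Let $bc$ be a two-letter factor of $x$. The point $U_b{\cdot}V_c$ belongs to $X$. It shares its left half with $U_b{\cdot}x$, so it belongs to $X_0$. We claim that
$$\Delta(U_b{\cdot}V_c)=U_{\bar b}{\cdot}V_c.\tag{9}$$

If $V_c=x$, this is (8). Suppose $V_c\ne x$, so that $V_c$ begins with $c=\bar x_0$. Put $\eta=\Delta(U_b{\cdot}V_c)$. By the formula for $D$ and (8), $\partial\eta$ agrees with $\partial(U_{\bar b}{\cdot}x)$ at indices $\le-2$ and differs from it at index $-1$.

In the ±1 case, the left half of $\eta$ is $\pm U_{\bar b}$, and Step 4 excludes the minus sign. The difference at index $-1$ then gives $\eta_0=c$. Now (R1) yields (9).

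In the 0–1 case, write $U_{\bar b}=Y\bar b$. The point $\eta$ shows that $Y$ is special, so $\sigma(Y)=Y$ by (R2). Then $Y\bar b=Y\sigma(\bar b)$. By primitivity $|\sigma(\bar b)|\ge2$, so $Y$ is periodic. Hence $V_c\ne x$ cannot occur in this case, and (9) is proved.

### Step 7. Halving a power of $\sigma$

Let $\rho=\sigma^k$ with $k$ large, and put $n_i=|\rho(x_{<i})|$. Around $n_{i+1}$, the sequence $x$ agrees with $U_{x_i}{\cdot}V_{x_{i+1}}$ on a window whose radius tends to infinity with $k$, uniformly in $i$. This point lies in $X_0$, so (E) shows that every $n_i$ is even.

Consider the block $x_{[n_i/2,\;n_{i+1}/2)}$. By (7), all but its last $R$ letters are determined by $\rho(x_i)$. By (7) and (9), its last $\max(R,L)$ letters form a suffix of $U_{\bar x_i}$. So the block depends only on $x_i$. Call it $\tau(x_i)$.

The morphism $\tau$ fixes $x$. It is marked, because $\tau(c)$ ends with $\bar c$. It is primitive, because its images are long factors of $x$. By (5), $\delta\circ\tau=0$, so its matrix is singular. By Step 3, also $\delta\circ\rho=0$. With $\Lambda=\lambda^k/2$ we therefore have
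$$|\rho(v)|=\ell(\rho(v))=2\Lambda\ell(v),\qquad|\tau(v)|=\ell(\tau(v))=\Lambda\ell(v).$$

Lemma 4 and (F3) now show that $\sigma$ has constant length, contrary to our assumption. Together with Section 4, this proves the first assertion of Theorem A. The list then follows from [GHW]. ∎

## 7. Proof of Theorem C

Write $e(n)=e_n$ and set $e(0)=0$. Suppose $e$ is $k$-automatic and satisfies (2). Its $k$-kernel
$$\mathcal K=\{n\mapsto e(k^in+r):\ i\ge0,\ 0\le r<k^i\}$$
is finite.

**The base is odd.** Suppose $k=2^ak'$ with $a\ge1$ and $k'>1$ odd. Then
$$e(k'^in+r)=(-1)^{ai}e(k^in+2^{ai}r),$$
so the $k'$-kernel of $e$ lies in $\pm\mathcal K$. Thus the aperiodic sequence $e$ is also $k'$-automatic, contradicting (F2).

**For $0<r_0<k$, the sequence $n\mapsto e(kn+r_0)$ is eventually periodic.** Suppose not. If a sequence $g$ is aperiodic, so is one of the sequences $g(kn+b)$ with $0\le b<k$. Iterate this observation and use the finiteness of $\mathcal K$. We obtain an aperiodic $g$ with
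$$g(n)=e(k^in+r)=g(k^sn+b),$$
where $0<r<k^i$, $k\nmid r$, $s\ge1$ and $0\le b<k^s$.

Put $\alpha_0=r/k^i$ and $\alpha_{m+1}=(\alpha_m+b)/k^s$. Then $0\le\alpha_m<1$, $k^{i+ms}\alpha_m\in\mathbb Z$, and
$$g(n)=e\bigl(k^{i+ms}(n+\alpha_m)\bigr),\qquad\alpha_m=\beta+(\alpha_0-\beta)k^{-ms},\qquad\beta=\frac b{k^s-1}.$$
We have $\alpha_0\ne\beta$, since their denominators are coprime and $\alpha_0\notin\mathbb Z$.

The closure of $\{k^{-ms}:m\ge0\}$ in the 2-adic units is an infinite closed subgroup, hence is open. So the 2-adic closure of $\{\alpha_m\}$ contains $\alpha_0+2^{t_0}\mathbb Z_2$ for some $t_0\ge1$. Let $a_0\in[0,2^{t_0})$ be the integer congruent to $-\alpha_0$ modulo $2^{t_0}$.

Let $t\ge t_0$ and $0\le a<2^t$, with $a\equiv a_0\pmod{2^{t_0}}$. Choose $m$ with $a+\alpha_m\in2^t\mathbb Z_2$. Then $r'=k^{i+ms}(a+\alpha_m)/2^t$ is an integer in $[0,k^{i+ms})$, and (2) gives
$$g(2^tn+a)=(-1)^te(k^{i+ms}n+r').$$
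Thus the 2-kernel of $g^*(n):=g(2^{t_0}n+a_0)$ lies in $\pm\mathcal K$. Since $g^*$ is also $k$-automatic, it is eventually periodic by (F2).

Finally, choose $t\ge t_0$ with $2^t\equiv1\pmod{k^i}$. The integer $a=(2^t-1)\alpha_0$ is congruent to $a_0$ modulo $2^{t_0}$, and
$$g(2^tn+a)=(-1)^tg(n).$$
So $g$ is, up to sign, an arithmetic subsequence of $g^*$. It is therefore eventually periodic, a contradiction.

**Proof of (b).** On the integers not divisible by $k$, the sequence $e$ has an eventual period $2^uQ$, where $Q$ is an odd multiple of $k$. If $k\nmid n$ and $n\equiv n'\pmod Q$, then $e(2^tn)=e(2^tn')$ for large $t$. By (2), $e(n)=e(n')$.

The same argument applies to each sequence $n\mapsto e(k^jn)$. These sequences lie in $\mathcal K$, and each determines the next, so they repeat eventually periodically in $j$. Taking a common $Q$ gives the stated form. Conversely, a sequence of that form satisfies (2) and has a finite $k$-kernel.

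**Proof of (a).** Let $p$ be a prime divisor of $k$, and write $Q=p^vQ'$ with $p\nmid Q'$. Then $k\nmid Q'$. Since $f_0(2r)=-f_0(r)$, the orbit of $Q'$ under doubling modulo $Q$ has even length. This length is the order of 2 modulo $p^v$, which has the same parity as the order of 2 modulo $p$.

Conversely, suppose $k$ is odd and all these orders are even. Then every nonzero orbit of doubling modulo $k$ has even length. Take $Q=k$, let $f$ alternate in sign along each such orbit with $f(1)=1$, and put $f_j=f$ for all $j$. By (b), this gives $k$-automatic apwenian sequences of both kinds. ∎

**Remark.** Uniform recurrence cannot be dropped from the first assertion of Theorem B. The characteristic sequence of the squares is morphic and satisfies $w_n=w_{4n}$, but it is not automatic. I do not know whether every morphic apwenian sequence is automatic. Theorems A and C have no recurrence hypothesis.
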